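# Scaling limits for the giant component in explosive Achlioptas processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an Achlioptas process on $n$ vertices, $r$ random edges are offered at each step and a rule adds one of them. The rules behind "explosive percolation" compare the sizes of arbitrarily large components. Apart from special rules whose rate equations can be solved one at a time, it has not been known for any of them whether the rescaled size of the giant component converges. Riordan and Warnke proved convergence until the susceptibility diverges, and reduced the rest of the problem to uniqueness for an infinite system of differential equations.

We prove uniqueness, and hence convergence at all times, for the sum rule with any number $r\ge3$ of choices. We also prove it, for every $r\ge2$ and $0<a<1$, for the rule that minimizes $x^a+y^a$, where $x,y$ are the sizes of the components to be joined. These rules interpolate between the product rule and the sum rule. The limit is continuous, but at the critical time it has no modulus of continuity of the form $(\log 1/s)^{-\gamma}$. This steepness is what makes the solution unique.

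**Key words:** Achlioptas processes, explosive percolation, sum rule, giant component, coagulation equations.

**MSC subject classification:** 60C05, 05C80, 82B43.

## 1 Introduction

Achlioptas proposed growing a random graph by offering several random edges at each step and letting a rule select one. Bohman and Frieze [4] showed that a simple rule of this kind delays the giant component. Their rule is of *bounded size*: it treats all components above a fixed size alike. Such rules are now well understood. Spencer and Wormald [19] located their phase transition. Bhamidi, Budhiraja and Wang [2, 3] showed that the multiplicative coalescent governs the critical window, and Riordan and Warnke [17] gave a detailed picture on both sides of it.

As is stressed in [2], the harder problem concerns rules of unbounded size. The main examples are the *product rule* and the *sum rule*, which minimize the product or the sum of the two component sizes. Simulations led Achlioptas, D'Souza and Spencer [1] to conjecture that such rules have a discontinuous transition. Riordan and Warnke [13] proved that it is continuous.

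A more basic question has remained open. Let $\mathcal C_n^{(1)}(m)$ be the size of the largest component after $m$ steps. Does $\mathcal C_n^{(1)}(\lfloor tn\rfloor)/n$ converge to a deterministic function of $t$? The physics literature on explosive percolation largely takes this for granted. The following is known.

(a) **Before blow-up.** For every size rule, the component size distribution converges up to the time at which the susceptibility diverges [15].

(b) **Triangular systems.** Convergence holds at all times if the rate equation for components of size $k$ involves only sizes up to $\max(k,K)$, for a fixed $K$ [13, 16].

(c) **A conditional result.** For a large class of rules, convergence holds at all times provided that the rate equations have a unique solution [16].

We prove uniqueness and convergence for the sum rule with three or more choices. We do the same for a family of rules between the product rule and the sum rule, including in the original setting of two choices.

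**Organization of the paper:** Section 2 defines the processes and states the main result, Theorem 2.1. Section 3 discusses related work and the cases left open. Section 4 outlines the proof, which is carried out in Sections 5–9 and assembled in Section 10.

## 2 The processes

Fix an integer $r\ge2$ and $a\in(0,1]$. Start from the empty graph on $n$ vertices. At each step draw $r$ pairs of independent uniform vertices. A pair whose vertices lie in components of sizes $i$ and $k$ has *score* $i^a+k^a$. Join the first pair of minimal score.

We call this the $(a,r)$-rule. For $a=1$ it is the sum rule. Since $i^a+k^a=2+a\log(ik)+O(a^2)$, the limit $a\downarrow0$ corresponds to the product rule. Write $N_{n,k}(m)$ for the number of vertices in components of size $k$ after $m$ steps.

In the rate equations the giant component has size $\infty$. Order the pairs in $(\mathbb N\cup\{\infty\})^2$ as follows. Finite pairs come first, ordered by score. The pairs $(k,\infty)$ and $(\infty,k)$ come next, ordered by $k$. The pair $(\infty,\infty)$ comes last.

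Given a law $p$ on $\mathbb N\cup\{\infty\}$, let $G_\ge(i,k)$ and $G_>(i,k)$ be the $p\otimes p$-probabilities of the pairs ranked at least as high as, and strictly higher than, $(i,k)$. The selected pair equals $(i,k)$ with probability $W_{ik}p_ip_k$, where
$$W_{ik}=\sum_{m=0}^{r-1}G_>(i,k)^m\,G_\ge(i,k)^{r-1-m}.\tag{2.1}$$
The rate equations are
$$p_k'=k\sum_{i=1}^{k-1}W_{i,k-i}\,p_ip_{k-i}-2kp_k\sum_{i\le\infty}W_{ki}\,p_i,\qquad p_k(0)=\mathbf 1_{\{k=1\}}.\tag{2.2}$$
A *solution* is a family of nonnegative functions $(p_k)_{k\in\mathbb N}$ on $[0,\infty)$ that satisfies (2.2), with $\rho:=p_\infty:=1-\sum_{k<\infty}p_k\ge0$.

### 2.1 Main result

**Theorem 2.1.** *Suppose that $0<a<1$ and $r\ge2$, or that $a=1$ and $r\ge3$.*

*(i) The system (2.2) has exactly one solution. For all $t\ge0$ and $k\ge1$,*
$$\frac{N_{n,k}(\lfloor tn\rfloor)}n\xrightarrow{\ \mathbb P\ }p_k(t),\qquad \frac{\mathcal C_n^{(1)}(\lfloor tn\rfloor)}n\xrightarrow{\ \mathbb P\ }\rho(t).$$

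*(ii) The function $\rho$ is continuous. There is $t_c\in(0,1]$ such that $\rho(t)>0$ exactly when $t>t_c$. The susceptibility $\sum_kkp_k(t)$ is finite for $t<t_c$ and diverges as $t\uparrow t_c$.*

*(iii) For every $\gamma>0$,*
$$\limsup_{s\downarrow0}\ (\log 1/s)^\gamma\,\rho(t_c+s)=\infty .$$

The link between the equations and the graph is the following result of Riordan and Warnke.

**Theorem 2.2** ([16, Theorem 1 and the remark after it]). *For a merging, well-behaved rule, the rate equations have at least one solution. If they have only one, then the limits in Theorem 2.1(i) hold and $\rho$ is continuous.*

Every rule that adds one of $r$ offered edges is merging [13]. *Well behaved* means that the expected change in $N_{n,k}$ depends only on the $2r$ component sizes, and that one component much larger than the others may be given size $\infty$. The $(a,r)$-rule has this property. Indeed, if the other sizes are at most $S$ and the large one exceeds $2^{1/a}S$, then the scores are ordered as described above. The resulting rate equations are (2.2). The rest of the paper is therefore about this system.

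## 3 Discussion

(a) **Earlier convergence results:** The triangular case covers bounded-size rules and the explosive rules of da Costa, Dorogovtsev, Goltsev and Mendes [5] and of D'Souza and Mitzenmacher [7]. In (2.2), even the equation for $p_1$ involves the whole distribution. To our knowledge, Theorem 2.1 is the first convergence result past the critical time for explosive rules of this kind. Part (ii) also confirms, for these rules, the conjecture of [15] that the giant component appears when the susceptibility diverges.

(b) **Why uniqueness is in question:** At the critical time mass reaches infinite size, and very large components then influence the choices made among small ones. Random fluctuations could in principle return to bounded sizes by this route. Simulations in [14] suggest that some non-merging rules do have a random limit.

(c) **What remains open:** We do not settle the product rule or the two-choice sum rule. For the latter, Proposition 4.2 reduces convergence to a lower bound on the critical tail. The proof of that bound in Section 9 uses a third choice, both to make the edge of the distribution polynomially slow and to obtain the square in (9.7). For the product rule, simulations indicate a power-law critical tail, so a different uniqueness argument is probably needed.

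(d) **Proof techniques:** Several tools are borrowed. Lemma 5.1 is a deterministic form of [13, Lemma 4], an idea that also appears in [9]. The tagged chain of Section 5 is the analogue of the process in [6]. Weighted $\ell^1$ estimates are the usual route to uniqueness before gelation; see [11]. Fournier and Laurençot [8] observed that absorption by a gel makes higher moments integrable in time. The uniqueness results through gelation that we know of, such as [10], rest on solvable kernels. The new ingredients are the use of a very heavy critical tail to cross the critical time, and the analysis in Sections 7–9 that produces such a tail.

## 4 Proof idea

For a solution $p$ and real $x\ge1$, put
$$T_x(t)=\sum_{x\le k\le\infty}p_k(t),\qquad \chi(t)=\sum_{k\le\infty}kp_k(t),\qquad t_b=\inf\{t:\chi(t)=\infty\}.$$
Here $\chi=\infty$ whenever $\rho>0$. The theorem follows from two propositions.

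**Proposition 4.1.** *Let $(a,r)\ne(1,2)$. For every solution and every $\gamma>0$,*
$$\limsup_{x\to\infty}\ (\log x)^\gamma\,T_x(t_b)=\infty .$$

**Proposition 4.2.** *Let $0<a\le1$ and $r\ge2$. If a solution satisfies $T_x(t_b)\ge(\log x)^{-1/(4r)}$ for arbitrarily large $x$, then it is the only solution.*

The reason for Proposition 4.2 is as follows. At time $t_b+s$, two solutions differ by at most a power of $s$. After that, the giant absorbs large components so quickly that the difference grows by at most a factor $\exp(C\rho(t_b+s)^{-C})$. A heavy critical tail makes $\rho(t_b+s)$ large enough for the first effect to dominate.

For Proposition 4.1 we follow the front formed by the largest components, and show that it leaves very little mass behind. The framework is this.

- Section 7 shows that the front is slow, since a merger of large components is selected only if all competing pairs have large scores. Smaller components therefore have time to catch up. They do so at an exponential rate as long as the front contains components of clearly different sizes.
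- The remaining danger is a front of nearly equal sizes that doubles in one burst. Section 8 excludes this for $a<1$, using strict concavity of the score.
- Section 9 treats the sum rule. Pairs with small sums merge first, so the last unmerged components tend to be the larger ones. We show that they then merge very slowly.

## 5 Preliminaries

Constants $c,C>0$ may change from line to line. They depend only on $a$, $r$ and, from Section 7 on, an exponent $\gamma$. Differential relations hold for almost every $t$. Put $A=2^{1/a}$.

Formula (2.1) makes sense for real $i,k$. The function $W_{ik}$ is symmetric and nonincreasing in each argument, and
$$\max\big(G_\ge^{r-1},\,rG_>^{r-1}\big)\le W\le rG_\ge^{r-1}.$$
For finite $i,k$ we obtain
$$W_{ik}\ge T_z^{r-1}\quad\text{if } i^a+k^a\le z^a,\text{ in particular if } i,k\le z/A,\tag{5.1}$$
$$W_{ik}\le r\,(2T_{(i+k)/A})^{r-1},\tag{5.2}$$
$$W_{ik}\le r\,(2T_z+2T_wT_{(i+k)/A})^{r-1}\quad\text{if } i^a+k^a\ge z^a+w^a.\tag{5.3}$$
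For the last two, note that a pair with score at least $i^a+k^a\ge(i+k)^a$ has larger entry at least $(i+k)/A$. In (5.3), either its smaller entry is at least $w$ or its larger entry is at least $z$.

Given a solution, let $\xi_t$ be the Markov chain that starts at $1$ and jumps from $i$ to $i+k$ at rate $2iW_{ik}p_k$, for $k\le\infty$. It is sent to $\infty$ if it explodes. Its forward equations form a triangular linear system, which $p$ also solves. So $\xi_t$ has law $p(t)$, and we think of it as the size of the component of a tagged vertex. In particular $T_z$ and $\rho$ are nondecreasing in time, and
$$T_z'=\sum_{i<z\le i+k}2iW_{ik}p_ip_k.\tag{5.4}$$

We have $\sum_k|p_k'|/k\le3$. Hence, for bounded $f$ with $f(\infty)=0$,
$$\frac d{dt}\sum_{k<\infty}\frac{f(k)}kp_k=\sum_{i,k\le\infty}W_{ik}p_ip_k\,\Delta f(i,k),\qquad \Delta f(i,k)=f(i+k)-f(i)-f(k).\tag{5.5}$$
Let $H_z=\mathbb E(1-z/\xi_t)_+$. Taking $f(k)=k\wedge z$ for finite $k$ gives
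$$H_z'=\sum_{(i,k)\ne(\infty,\infty)}W_{ik}p_ip_k\,(i\wedge z+k\wedge z-z)_+.\tag{5.6}$$

**Lemma 5.1.** *For every $x\ge1$ we have $\int_0^\infty xT_x^{2r-1}(T_x-\rho)\,dt\le1$. Consequently, if $T=T_x(t)>0$, then*
$$\rho\big(t+2x^{-1}T^{-2r}\big)\ge T/2.$$

**Proof.** If all $2r$ sizes are at least $x$ and the first is finite, the selected pair contributes $x$ to (5.6). This gives the integral bound, since $0\le H_x\le1$. If the second claim failed, the integrand would exceed $xT^{2r}/2$ on an interval of length $2x^{-1}T^{-2r}$. ∎

Let $\chi_x=\mathbb E(\xi_t\wedge x)$. Then $0\le\chi_x'\le2r\chi_x^2$, so $1/\chi$ is Lipschitz in time. Thus $t_b>0$, and $\chi(t)\uparrow\chi(t_b)=\infty$ as $t\uparrow t_b$. Lemma 5.1 with $x=1$ gives $t_b\le1$.

## 6 Uniqueness from a heavy tail: Proof of Proposition 4.2

Let $p$ and $\tilde p$ be solutions, and put $d_k=p_k-\tilde p_k$ for $k\le\infty$. Define
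$$D_\beta=\sum_{k<\infty}k^{\beta-1}|d_k|,\qquad m_\beta=\sum_{k<\infty}k^\beta(p_k+\tilde p_k).$$

**Lemma 6.1.** *Let $0<\beta\le1$. On any interval where $m_1$ is integrable, $D_\beta$ is absolutely continuous and*
$$D_\beta'\le Cm_\beta D_1-\tilde\rho^{\,2r-1}D_{1+\beta}.$$

**Proof.** Put $f(k)=k^\beta\operatorname{sgn}d_k$ and $f(\infty)=0$. Since $\sum_kk^{\beta-1}|d_k'|\le Cm_\beta$, we may differentiate term by term. By symmetry,
$$D_\beta'=\sum_{i,k\le\infty}\Delta f(i,k)\Big[(W_{ik}-\tilde W_{ik})p_ip_k+\tilde W_{ik}\,d_i\,(p_k+\tilde p_k)\Big].$$
We have $|d_\infty|\le D_1$, and hence $|W-\tilde W|\le CD_1$. So the first part is at most $Cm_\beta D_1$. The same bound holds for the terms of the second part with $i=\infty$.

For finite $i$ and $k$,
$$d_i\,\Delta f(i,k)\le|d_i|\big((i+k)^\beta-i^\beta+k^\beta\big)\le2k^\beta|d_i|,$$
so these terms also sum to at most $Cm_\beta D_1$. Finally, $d_i\Delta f(i,\infty)=-i^\beta|d_i|$ for finite $i$, and $\tilde W_{i\infty}\ge\tilde\rho^{\,2r-2}$. ∎

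**Proof of Proposition 4.2.** Lemma 6.1 with $\beta=1$ and Gronwall's lemma show that $p=\tilde p$ while both susceptibilities are finite. By continuity, the two solutions have the same $t_b$ and agree on $[0,t_b]$.

Take a large $x$ with $T:=T_x(t_b)\ge(\log x)^{-1/(4r)}$, and put $s=2x^{-1}T^{-2r}$. By Lemma 5.1, both $\rho$ and $\tilde\rho$ are at least $T/2$ from time $t_b+s$ on. The tagged chain jumps from $k$ to $\infty$ at rate at least $2k\rho^{2r-1}$, and does so at most once. Therefore
$$\int_{t_b+s}^\infty m_1\,dt\le CT^{1-2r}.$$

Now use Lemma 6.1 with $\beta=1/2$. Since $D_1^2\le D_{1/2}D_{3/2}$ and $m_{1/2}^2\le2m_1$, it gives
$$D_{1/2}'\le CT^{1-2r}m_1D_{1/2}\qquad\text{after time }t_b+s.$$
At that time, $D_{1/2}^2\le D_0D_1\le12s$. Hence, for $t\ge t_b+s$,
$$D_{1/2}(t)\le\sqrt{12s}\,\exp(CT^{2-4r})\le Cx^{-1/2}(\log x)^{1/4}\exp\big(C(\log x)^{1-1/(2r)}\big).$$
Both $s$ and the right side tend to $0$ as $x\to\infty$. ∎

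## 7 The front

We prove Proposition 4.1 by contradiction. If it fails, there is $\gamma>0$ such that
$$T_{x^{1/8}}(t_b)\le\mu(x):=(\log x)^{-\gamma}\qquad\text{for all large }x.\tag{7.1}$$
We assume (7.1) throughout Sections 7–9. All times lie in $[0,t_b]$, where $\rho=0$.

### 7.1 The edge moves slowly

Put $A_1=A+\frac14$. Define the *exposure* of scale $x$ and a threshold for it:
$$e_x(t)=\int_0^t\chi_xT_x^{r-1}\,dt',\qquad \tau(x)=\begin{cases}c_0\log(1/\mu(x)),&r=2,\\ c_0\,\mu(x)^{2-r},&r\ge3.\end{cases}$$

**Lemma 7.1.** *If $c_0$ is small and $x$ is large, then $e_x(t)\le\tau(x)$ implies $T_{A_1x}(t)\le\mu(x)^{1/2}T_x(t)$.*

**Proof.** Write $\mu=\mu(x)$ and $w=x^{1/8}$. Let $m=\mu T_x+\eta$ with $\eta>0$, and let $\Psi(v)=\int_0^v(1+v')^{1-r}dv'$. Sums over $z$ run over the integers in $[Ax,A_1x]$. Since $m$ is nondecreasing,
$$\frac d{dt}\sum_z\Psi(T_z/m)\le\sum_z\frac{m^{r-2}}{(T_z+m)^{r-1}}\sum_{i<z\le i+k}2iW_{ik}p_ip_k.$$
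Every term has $\max(i,k)\ge x$ and $i\le A_1x$.

Consider first the terms with $i,k\ge w$ and $i+k\ge z+w$. By concavity, $i^a+k^a\ge z^a+w^a$. So (5.3) gives $W_{ik}\le C(T_z+m)^{r-1}$. A pair $(i,k)$ occurs for at most $k\wedge x$ values of $z$. These terms therefore total at most $Cx\,m^{r-2}T_x\chi_x$.

In the remaining terms, $i$ times the number of admissible $z$ is at most $Cxw$. By (5.2) they total at most $CxwT_x^r/m\le CxwT_x^{r-1}/\mu$. Lemma 5.1 and Hölder's inequality give $\int_0^{t_b}T_x^{r-1}dt\le x^{-1/4}$. So the time integral of these terms is $o(x)$.

Integrating and letting $\eta\downarrow0$, we obtain
$$\Psi\Big(\frac{T_{A_1x}(t)}{\mu T_x(t)}\Big)\le C\mu^{r-2}e_x(t)+o(1).$$
For small $c_0$, the right side is at most $\Psi(\mu^{-1/2})$. ∎

Put $B=25A^2$.

**Lemma 7.2.** *For large $x$, the exposure $e_x$ first reaches $\tau(x)$ at a time $t(x)<t_b$. If $A_1x\le x'\le Bx$, then $e_{x'}(t(x))\le\tau(x')/2$.*

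**Proof.** Suppose $e_x(t)\le\tau(x)$. Lemma 7.1 and the inequality $\chi_{x'}\le B\chi_x$ give $e_{x'}(t)\le B\mu(x)^{1/2}\tau(x)\le\tau(x')/2$.

If $e_x(t_b)\le\tau(x)$, we can iterate this along the scales $A_1^mx$. Then $T_{A_1^mx}(t_b)\le\mu(x)^{m/2}$ for all $m$. This makes $\chi(t_b)$ finite, which it is not. ∎

### 7.2 Generations

If $a<1$, let $\sigma_j=\sigma$ be a constant with $1+(B\sigma)^a\le1.02^a$. If $a=1$, let $\sigma_j=(\log j)^{-3/2}$. For large $j$ put
$$z_j=B^j,\quad x_j=\sigma_jz_j,\quad t_j=t(z_j),\quad I_j=[t_j,t_{j+1}],$$
$$\mu_j=\mu(z_j)\asymp j^{-\gamma},\qquad \tau_j=\tau(z_j),\qquad \epsilon_j=\frac{B}{\sigma_j\sqrt{\tau_j}}.$$
Since $(a,r)\ne(1,2)$, we have $\epsilon_j\to0$.

Let $\Phi_x=\chi_x/x$. This is nonincreasing in $x$ and nondecreasing in time. We measure the mass of the front by
$$u_j=T_{x_j}(t_j)\ \le\ \phi_j=\Phi_{x_j}(t_j).$$
Since $\rho(t_b)=0$, we have $\phi_j\to0$.

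**Lemma 7.3.** *Let $j$ be large, and let $z=z_{j+1}$ or $A_1z_j\le z\le z_{j+1}/A_1$. Then $t(z)\in I_j$, and*
$$\mathbb P\big(\xi_{t_j}\ge x_j,\ \xi_{t(z)}<z/A\big)\le\epsilon_j\sqrt{\phi_j\phi_{j+1}}.\tag{7.2}$$
*Moreover,*
$$(1+\epsilon_j^2)\phi_{j+1}\ge\phi_j,\qquad u_{j+1}\ge2\phi_j-(1+2\epsilon_j^2)\phi_{j+1}.\tag{7.3}$$

**Proof.** Lemma 7.2 shows that $t(z)\in I_j$. Since $\chi_z\le z\phi_{j+1}$ on $I_j$, it also gives
$$\int_{t_j}^{t(z)}T_z^{r-1}dt\ge\frac{\tau_j}{2z\phi_{j+1}}.\tag{7.4}$$

Write $x=x_j$ and $x'=z/A$, and let $m$ be the probability in (7.2). Throughout $[t_j,t(z)]$, the sizes in $[x,x')$ have mass at least $m$. By (5.1), from a state in $[x,x')$ the chain makes jumps of size at least $x$ at rate at least $2xmT_z^{r-1}$. It can make at most $z/x$ such jumps. Taking expectations on the event $\{\xi_{t_j}\ge x\}$,
$$2xm^2\int_{t_j}^{t(z)}T_z^{r-1}dt\le\frac zx\,\phi_j .$$
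With (7.4), this proves (7.2).

Now take $z=z_{j+1}$. Let $f(k)=\min(k/x,1)-\min(k/x',1)$. For $i,k<x'$,
$$i\min(k,x'-i)\ge ik(1-i/x')\ge x^2f(i)f(k).$$
Hence
$$\Phi_{x'}'\ge\frac{2x^2}{x'}T_z^{r-1}(\Phi_x-\Phi_{x'})^2\ge\frac{2x^2}{x'}T_z^{r-1}(\phi_j-\Phi_{x'})_+^2\qquad\text{on }I_j.$$
Integrating and using (7.4) gives $\Phi_{x'}(t_{j+1})\ge\phi_j-\epsilon_j^2\phi_{j+1}$. Both parts of (7.3) follow, because $x_{j+1}\le x'/2$ and $T_{x'/2}\ge2\Phi_{x'}-\Phi_{x'/2}$. ∎

### 7.3 Reduction to a single generation

Since $0<\phi_j\to0$, there are arbitrarily large $j_0$ with
$$M:=\phi_{j_0}=\sup_{j\ge j_0}\phi_j .$$
Fix one. No constant below depends on $j_0$. For $j\ge j_0$, define the relative *loss* and *gain* by
$$\ell_jM=\mathbb P(\xi_{t_j}\ge x_j,\ \xi_{t_{j+1}}<x_{j+1}),\qquad g_jM=\mathbb P(\xi_{t_j}<x_j,\ \xi_{t_{j+1}}\ge x_{j+1}).$$
Then $u_{j+1}-u_j=(g_j-\ell_j)M$, and $\ell_j\le\epsilon_j$ by (7.2).

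**Proposition 7.4.** *Let $j_0$ be large and $j>j_0$. If $u_{j-1},u_j\ge0.995M$ and $g_j\le\ell_j$, then $\ell_j\le j^{-2}$.*

**Proof of Proposition 4.1, given Proposition 7.4.** By (7.3) and $\ell_j\le\epsilon_j$, both $u_{j_0+1}$ and $u_{j_0+2}$ are at least $0.999M$. By induction, $u_{j+1}\ge u_j-j^{-2}M$ and $u_{j+1}\ge0.995M$ for all $j\ge j_0+2$. This contradicts $u_j\to0$. ∎

For Sections 8 and 9, fix $j$ satisfying the hypotheses of Proposition 7.4. By (7.2) for $j-1$, and since $u_{j+1}\le u_j$, throughout $I_j$ we have
$$0.99M\le T_{x_{j+1}}\le u_j\le M,\qquad \chi_z\le zM\quad(z\ge x_{j+1}).\tag{7.5}$$

Define the *hazard*
$$h=\int_{I_j}2x_j\sum_{k\ge x_{j+1}}W_{x_{j+1},k}\,p_k\,dt .$$
The integrand is a lower bound for the rate at which the chain leaves $[x_j,x_{j+1})$. Therefore
$$\ell_j\le e^{-h}.\tag{7.6}$$
By (5.1), the integrand is at least
$$2x_j\,(T_{x_{j+1}}-T_y)\,T_z^{r-1}\qquad\text{whenever } y\ge x_{j+1}\text{ and } z^a\ge y^a+x_{j+1}^a.\tag{7.7}$$

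## 8 Strictly concave scores: Proof of Proposition 7.4 for $a<1$

Put $y_0=A_1z_j$, $\theta_z=H_z/M$ and $\beta=g_j+\mu_j^{1/2}$. Note that $H_z\le T_z$, and that $T_{(1+\varepsilon)z}\le(1+1/\varepsilon)H_z$ for every $\varepsilon>0$. By Lemma 7.1,
$$T_{y_0}(t_j)\le\beta M,\qquad T_{By_0}(t_{j+1})\le\beta M.\tag{8.1}$$

The first lemma says that mass crosses a level only with the help of components above a strictly higher level.

**Lemma 8.1.** *There is a constant $\Lambda>1$ such that, for $z\in[y_0,By_0]$ and $t'<t$ in $I_j$,*
$$\theta_z(t)-\theta_z(t')\le Cz_jM^r(t-t')\big(\theta_{\Lambda z}(t)+\beta\big)+\beta.$$

**Proof.** The last factor in (5.6) is at most $\min(i,k,z)\mathbf 1_{\{i+k>z\}}$. The pairs with $\min(i,k)<x_j$ contribute at most the rate at which $\xi$ jumps from below $x_j$ to above $z$. The integral of this rate over $I_j$ is at most $g_jM$.

For the other pairs, $i^a+k^a\ge(z-x_j)^a+x_j^a$. The ratio $x_j/z$ lies in a fixed compact subset of $(0,1)$, and $a<1$. So there is $\Lambda>1$ such that this score is at least $(\Lambda^2z)^a+w^a$, with $w=z_j^{1/8}$. By (5.3) and (7.5),
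$$W_{ik}\le C(T_{\Lambda^2z}+\mu_jM)^{r-1}\le CM^{r-1}(\theta_{\Lambda z}+\beta).$$
Finally, $\sum p_ip_k\min(i,k,z)\mathbf 1_{\{i+k>z\}}\le2T_{z/2}\chi_z\le2zM^2$. ∎

The next lemma says that a small hazard forces the front to be narrow at all times.

**Lemma 8.2.** *If $y\in[y_0,2y_0]$, $t\in I_j$ and $T_y(t)\le0.98M$, then $T_{1.1y}(t)\le C(1+h)\beta^cM$.*

**Proof.** Let $1.02y\le z\le By_0$. By (7.5) and (7.7),
$$z_jM^r\int_{t_j}^t\theta_z^{r-1}dt'\le Ch.$$
Suppose $\theta:=\theta_z(t)\ge4\beta$. By (8.1) there is $t'\in[t_j,t]$ with $\theta_z(t')=\theta/2$. Then $z_jM^r(t-t')\le Ch\theta^{1-r}$, and Lemma 8.1 gives $\theta^r\le Ch(\theta_{\Lambda z}(t)+\beta)$. So in all cases,
$$\theta_z(t)+\beta\le C\big[(1+h)(\theta_{\Lambda z}(t)+\beta)\big]^{1/r}.$$
Start from $z=1.02y$. After a bounded number of iterations we pass $By_0$, where (8.1) applies. Thus $\theta_{1.02y}(t)\le C(1+h)\beta^c$, and the lemma follows. ∎

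A front that stays narrow cannot move. Suppose that the bound in Lemma 8.2 is at most $0.01M$. By (8.1) and (7.2), there are first times $t'\le t''$ in $I_j$ with
$$T_{y_0}(t')=0.98M,\qquad T_{1.5y_0}(t'')=0.98M.$$
The function $k-y_0\lfloor k/y_0\rfloor$ is bounded and subadditive. By (5.5), therefore,
$$Q(t)=\mathbb E\Big[\frac{y_0}{\xi_t}\Big\lfloor\frac{\xi_t}{y_0}\Big\rfloor\Big]$$
is nondecreasing. But Lemma 8.2, with $y=y_0$ and $y=1.5y_0$, gives
$$Q(t')\ge\frac{0.97M}{1.1}>0.88M,\qquad Q(t'')\le\Big(0.02+\frac23\cdot0.98+0.01\Big)M<0.69M.$$

This contradiction shows that $1+h\ge c\beta^{-c}$. By (7.6) and $g_j\le\ell_j$,
$$1+\log(1/\ell_j)\ge c\,(\ell_j+\mu_j^{1/2})^{-c}.$$
Since $\ell_j\le\epsilon_j\to0$, this is impossible for large $j$ if $\ell_j\ge\mu_j^{1/2}$. Hence $\ell_j\le\exp(1-c\mu_j^{-c/2})\le j^{-2}$. ∎

## 9 The sum rule: Proof of Proposition 7.4 for $a=1$, $r\ge3$

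Now $A=2$, $A_1=9/4$, $B=100$, and $W_{ik}=W(i+k)$ with $W$ nonincreasing. Put
$$L=\log j,\qquad \sigma=\sigma_j=L^{-3/2},\qquad \delta=j^{-\gamma/(4r)}.$$
We write $o_*(1)$ for a quantity that is $O(j^{-c})$. Such a quantity remains $o_*(1)$ after multiplication by a power of $L$.

We have $\tau_j\ge cj^\gamma$, so $\epsilon_j$ and $\mu_j^{1/2}$ are $o(\delta)$. Also $M\le2u_j\le2\mu_j$, while (7.3) gives $M\ge\phi_j\ge z_j^{-o(1)}$.

By (7.6) it suffices to derive a contradiction from
$$h\le2L.\tag{9.1}$$

### 9.1 A narrow front

**Lemma 9.1.** *There are $s_0\in I_j$ and an integer $y\in[3z_j,41z_j]$ such that $T_y(s_0)\ge u_j-\delta M$ and $T_{y+2x_{j+1}}(s_0)<\delta M$.*

**Proof.** By Lemma 7.2 and (7.5), the interval $[t(6z_j),t(18z_j)]$ has length at least $c\tau_j/(z_jM^r)$. On it, $T_{3z_j}\ge u_j-\epsilon_jM$ by (7.2), and $T_{41z_j}\le\mu_j^{1/2}M$ by Lemma 7.1.

At each of these times, let $y$ be the largest integer with $T_y\ge u_j-\delta M$. If $T_{y+2x_{j+1}}\ge\delta M$, then (7.7), applied with $y+1$, shows that the hazard accrues at rate at least $x_j(\delta M)^r$. If this held throughout the interval, we would have $h\ge c\sigma\tau_j\delta^r$, contrary to (9.1). ∎

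Let $\mathcal J_{ik}$ be the expected number of jumps $i\to i+k$ during $[s_0,t_{j+1}]$. Then $k\mathcal J_{ik}=i\mathcal J_{ki}$. By (7.5), the chain crosses the level $y$ in this period with probability at most $\delta M$. Therefore
$$\sum_{y\le i<3y,\ k<y}k\,\mathcal J_{ik}\le3y\delta M.\tag{9.2}$$
By averaging, there is an integer $y_+\in[y+2x_{j+1},y+4x_{j+1}]$ with
$$\sum_{y\le i<y_+\le i+k,\ k<y}\mathcal J_{ik}\le C\delta M/\sigma.$$

Put $J=[y,y_+)$ and $E=[y_+,2y)$. Note that $y_+\le(1+C\sigma)y$. Let
$$b=(T_y-T_{y_+})/M$$
be the relative mass of the components that have not yet doubled. Then $b(s_0)\ge0.99$, and $b(t_{j+1})\le\epsilon_j$ by (7.2). Let $s_1$ and $s_2$ be the first times after $s_0$ at which $b=\delta^{1/4}$ and $b=\delta^{1/2}$.

Call a jump $i\to i+k$ *exceptional* if it is of one of these types:

1. $i<y\le i+k$;
2. $i\in J$, $k<y$ and $i+k\ge y_+$;
3. $i\in E$ and $i+k\ge2y$, or $i\in J$ and $k\in E$;
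4. $y\le i<5y/2$ and $y/4<k<y$;
5. $y\le i<5y/2$, $k\ge y$ and $i+k\ge3y$.

Let $\mathcal E(t)$ be the sum of $2iW(i+k)p_ip_k$ over the exceptional pairs.

**Lemma 9.2.** *We have $\int_{s_0}^{s_2}\mathcal E\,dt\le\delta^{3/4}M$. On $[s_0,s_2]$,*
$$0\le u_j-T_{2y}\le(b+\delta^{3/4})M.$$

**Proof.** Types 1 and 2 contribute $O(\delta M/\sigma)$, by the choice of $y$ and $y_+$. Type 4 contributes $O(\delta M)$, by (9.2).

To visit $E$, the chain must be there at time $s_0$ or make a jump of type 1 or 2. This has probability $O(\delta M/\sigma)$. That proves the second claim and bounds the first kind of jump of type 3. The second kind is bounded by the first, using $k\mathcal J_{ik}=i\mathcal J_{ki}$.

For type 5, note that $T_{x_{j+1}}-T_{y_+}\ge\delta^{1/2}M$ on all of $[t_j,s_2]$. By (7.7) and (9.1),
$$yM\int_{t_j}^{s_2}T_{1.15y}^{r-1}\,dt\le\frac{CL}{\sigma\delta^{1/2}}=o(\tau_j).$$
With Lemma 7.2 and (7.5), this gives $e_{1.15y}(s_2)\le\tau(1.15y)$. Lemma 7.1 and (5.3) now give
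$$W(3y)\le C(T_{2.6y}+\mu_jT_{1.5y})^{r-1}\le C\mu_jT_{1.15y}^{r-1}.$$
The rate of type 5 is at most $5yM^2W(3y)$. Its integral is at most $C\mu_jML/(\sigma\delta^{1/2})$, which is $o(\delta M)$. ∎

### 9.2 Equations for the doubling

At time $t\in[s_0,s_2]$, let $\nu$ be $p(t)$ conditioned on $J$. Let $X,X'$ be independent with law $\nu$, and let $S,S'$ be independent with law $\nu*\nu$. Define
$$F(z)=\mathbb P(S\ge z),\qquad \lambda(z)=\min(1,T_z/T_{2y}),\qquad \hat W=W/W(3y/2).$$
So $F$ is the tail of the proposed sums, and $\lambda$ is the tail of the components that have already doubled. Define also
$$\pi=\mathbb E\hat W(S),\qquad V=\mathbb E|\hat W(S)-\hat W(S')|,\qquad \zeta(t)=\int_{s_0}^t2yMb\,W(3y/2)\,dt',$$
$$q(v,z)=2v\,W(3y/2)\sum_{z-v\le k\le y/4}p_k.$$
Below, $z$ is an integer in $[2y,5y/2]$, and sums over $v$ run over $2y\le v<z$.

**Lemma 9.3.** *There is a constant $C_1$ such that, on $[s_0,s_2]$ and for $z>2y$,*
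$$T_z'\le\hat W(z)\sum_vq(v,z)p_v+2F(z)T_{2y}'+\mathcal E,\tag{9.3}$$
$$\partial_tF(z)\ge\sum_vq(v,z)\mathbb P(S=v)+\Big(\frac V4-C_1\sigma\pi\Big)F(z)(1-F(z))\,\zeta'-\frac{C\mathcal E}{Mb},\tag{9.4}$$
$$-(\log b)'=(1+O(\sigma))\,\pi\zeta'+O\Big(\frac{\mathcal E}{Mb}\Big).\tag{9.5}$$

**Proof.** A jump across $z$ that is not exceptional has either $i\ge2y$ and $k\le y/4$, or $i,k\in J$. The first kind gives the first term of (9.3). The second kind contributes $(Mb)^2\,\mathbb E[SW(S);S\ge z]$. Since $W$ is nonincreasing, this is at most $2y_+(Mb)^2F(z)\,\mathbb EW(S)$. Also $T_{2y}'\ge2y(Mb)^2\,\mathbb EW(S)$. This proves (9.3).

Apart from exceptional jumps, the mass in $J$ changes in two ways. It moves inside $J$, and it is removed by mergers with partners in $J$. The removal rate at $i$ is $\tilde\kappa(i)\zeta'$, where
$$\tilde\kappa(i)=\frac iy\,\kappa(i),\qquad \kappa(i)=\mathbb E\hat W(i+X).$$
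This gives (9.5).

Exceptional jumps change $\nu$ at total variation rate $O(\mathcal E/(Mb))$. A jump from $i\in J$ by $k\le y/4$ has rate at least $2iW(3y/2)p_k$. Adding the rates for the two summands of $S$ gives the first term of (9.4). Those of these jumps that leave $J$ are exceptional, and are covered by the error term.

Removal contributes $\zeta'$ times
$$\mathbb E\big[(f(X)-f(X'))(\tilde\kappa(X')-\tilde\kappa(X))\big],\qquad f(i)=\mathbb P(i+X\ge z).$$
Write $\nabla f=|f(X)-f(X')|$, and similarly $\nabla\kappa$. Since $f$ is nondecreasing and $\kappa$ is nonincreasing, this expectation is at least
$$\mathbb E[\nabla f\,\nabla\kappa]-C\sigma\,\mathbb E[\nabla f\,\kappa(X\vee X')]\ \ge\ \mathbb E[\nabla f]\Big(\tfrac12\mathbb E[\nabla\kappa]-C\sigma\pi\Big).$$
To justify the last inequality, decompose $f$ and $\kappa$ into level sets. It then suffices to treat the case where $f$ and $1-\kappa$ are indicators of upper tails, with probabilities $\alpha_1$ and $\alpha_2$. In that case
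$$\mathbb E[\nabla f\,\nabla\kappa]=2\min(\alpha_1,\alpha_2)(1-\max(\alpha_1,\alpha_2))\ge2\alpha_1(1-\alpha_1)\alpha_2(1-\alpha_2),$$
and the mean of $\kappa$ on an upper tail is at most its overall mean.

Finally, replace the two summands of $S$ by those of $S'$ one at a time. By monotonicity, this shows that $\mathbb E\nabla\kappa\ge V/2$ and $\mathbb E\nabla f\ge F(1-F)$. Also $\mathbb E\nabla f\le2F(1-F)$, since $0\le f\le1$. This proves (9.4). ∎

By Lemma 9.2, $\int_{s_0}^{s_2}\mathcal E/(Mb)\,dt\le\delta^{1/4}$. So (9.5) shows that $b\le2\delta^{1/4}$ on $[s_1,s_2]$, and hence $T_{2y}\ge0.9M$ there. We obtain
$$\int_{s_0}^{s_2}\pi\,d\zeta\le CL,\qquad \int_{s_1}^{s_2}\pi\,d\zeta\ge cL,\qquad \zeta(s_2)-\zeta(s_1)\le CL^{5/2}.\tag{9.6}$$
The first two bounds come from (9.5). For the third, $\zeta'\le CyM^rb$ by (5.2), while (7.7) shows that the hazard accrues at rate at least $cx_jM^rb$. We will show that $\pi$ becomes too small for (9.6) to hold.

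Two elementary facts will be used twice. First, at almost every time, a maximum of finitely many absolutely continuous functions has the same derivative as any function attaining it. Second, $q(v,z)$ is nondecreasing in $v$, so summation by parts gives:

$(*)$ If $\sum_{v'=v}^{z-1}\alpha_{v'}\le0$ for every $v\in[2y,z)$, then $\sum_vq(v,z)\alpha_v\le0$.

The next lemma says that the doubled components do not get ahead of the proposed sums.

**Lemma 9.4.** *On $[s_1,s_2]$ we have $\lambda(z)\le3F(z)+o_*(1)$ for all $z$.*

**Proof.** Let $K(t)=2\exp\big(C_1\sigma\int_{s_0}^t\pi\,d\zeta\big)$. By (9.6), $K\le3$. Put
$$Z=\max_z\big(T_z-KT_{2y}F(z)\big).$$
Then $Z(s_0)\le\delta M$. The expression is nonpositive at $z=2y$ and nonnegative at the largest $z$, where $F=0$. So we may take a maximizer $z>2y$.

Differentiate there, using (9.3) and (9.4). Since $\hat W(z)\le1$, the terms containing $q$ have nonpositive sum, by $(*)$ and maximality. The term $2FT_{2y}'$ is at most $KFT_{2y}'$. The term containing $C_1$ is absorbed by the derivative of $K$. Hence $Z'\le C\mathcal E/b$, and $Z=o_*(1)M$. ∎

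### 9.3 Spreading by small components

Put $\eta=L^{-10}$, and let $d$ be the largest integer with $T_d(s_0)\ge\eta$. By (7.1), $d\le\exp(CL^{10/\gamma})=y^{o(1)}$. By Lemma 5.1, $t_b-s_0\le C/(yM^{2r})\le y^{-1+o(1)}$. Since $T_{d+1}'\le2rd$, it follows that $T_{d+1}\le2\eta$ on $[s_0,t_b]$.

**Lemma 9.5.** *On $[s_1,s_2]$, every interval of length $d$ contains $S$ with probability at most $C\eta$. Moreover, for every integer $v\ge2y$,*
$$\hat W(v)\le\min\big\{1,(\lambda(v-d)+C\eta)^2\big\}.\tag{9.7}$$

**Proof.** A pair with sum at least $v$ has larger entry at least $v-d$ or smaller entry at least $d+1$. So $W(v)\le r(2T_{v-d}+4\eta M)^{r-1}$. Also $W(3y/2)\ge r(2T_{2y}-T_{2y}^2)^{r-1}$. Since $\hat W(v)\le1$ and $r\ge3$, (9.7) follows.

For the first claim, fix $t\in[s_1,s_2]$. Put $N=\eta^{-3}$ and $t^-=t-N/(yM^{r-1})$. By (9.5), $\log b$ varies by at most $CNM+o_*(1)=o_*(1)$ on $[t^-\vee s_0,t]$. Hence $t^->s_0$, and $b=o_*(1)$ on $[t^-,t]$. On this interval, Lemma 9.2, (7.5) and the bounds on $W$ in Section 5 give
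$$W(v)=r(2u_j)^{r-1}(1+o_*(1))\qquad(y\le v\le3y/2).$$

Condition on $\xi_{t^-}=i\in J$. A jump larger than $\sqrt y$ before time $t$ has probability $o_*(1)$, since $N\mu_j=o_*(1)$. During the first $N^2$ jumps, the rate of a jump $k\le\sqrt y$ is $2ir(2u_j)^{r-1}p_k(1+o_*(1))$. So $\xi_t-i$ is within total variation distance $o_*(1)$ of a compound Poisson variable. That variable has $O(N)$ expected jumps, of which at least $cN\eta$ have size at least $d$.

We use the Kolmogorov–Rogozin inequality [12]: if $Q(Y)=\sup_v\mathbb P(v\le Y\le v+d/2)$ and the $Y_m$ are independent, then
$$Q\Big(\sum_mY_m\Big)\le C\Big(\sum_m(1-Q(Y_m))\Big)^{-1/2}.$$
Extract from the jumps of size at least $d$ a family of $\lfloor cN\eta\rfloor$ independent compound Poisson variables, each with one expected jump. Each has $Q\le1-1/e$. So $\xi_t$ lies in a given interval of length $d$ with conditional probability at most $C\eta$.

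Finally, $b(t^-)\le2b(t)$, and $\mathbb P(\xi_{t^-}<y\le\xi_t)\le\delta M=o_*(1)Mb(t)$. The bound therefore holds for $\nu$, and hence for $\nu*\nu$. ∎

### 9.4 Selection

Let $s_*$ be the first time at which $\frac14\int_{s_1}^tV\,d\zeta=3\log L$, or $s_2$ if there is no such time.

**Lemma 9.6.** *On $(s_*,s_2]$ we have $\pi\le CL^{-2}$.*

**Proof.** On $[s_1,s_2]$ put
$$\Gamma=\tfrac14V\mathbf 1_{\{t\le s_*\}}-C_1\sigma\pi,\qquad R(t)=\tfrac14\exp\int_{s_1}^t\Gamma\,d\zeta .$$
By (9.6), $1/8\le R\le L^3$, and $R\ge L^3/8$ on $(s_*,s_2]$. For $0\le\lambda\le1$ define
$$\psi(\lambda)=\frac R{R+\omega(\lambda)},\qquad \omega(\lambda)=\begin{cases}1/\lambda,&\lambda\le2/3,\\ 3-9\lambda/4,&\lambda\ge2/3.\end{cases}$$
This function is increasing and $C^1$ in $\lambda$. Its derivative $\psi_\lambda$ equals $R/(1+R\lambda)^2$ on $[0,2/3]$ and is increasing on $[2/3,1]$. In particular $c/R\le\psi_\lambda\le CR$. Also $\partial_t\psi=\Gamma\zeta'\psi(1-\psi)$, and $3/4\le\lambda\omega(\lambda)\le1$.

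Let
$$Z=\max_z\big(\psi(\lambda(z))-F(z)\big)\ge0.$$
At time $s_1$ we have $\psi(\lambda)\le\lambda/3$, so $Z(s_1)=o_*(1)$ by Lemma 9.4. Let $z$ be a maximizer, necessarily greater than $2y$, and write $\lambda=\lambda(z)$. Then
$$\psi(\lambda(v))-\psi(\lambda)\le F(v)-F(z)\qquad(2y\le v<z).\tag{9.8}$$
Taking $v=\max(z-d,2y)$ and using Lemma 9.5 gives $\hat W(z)\le(\lambda+CR\eta)^2$. We claim that
$$\hat W(z)\,\psi_\lambda(\lambda)\le\inf_{[\lambda,1]}\psi_\lambda.\tag{9.9}$$
For $\lambda\ge2/3$, this holds because $\hat W(z)\le1$. For $\lambda<2/3$, it holds because $R^2\eta\to0$ and
$$\frac{1+R\lambda}{1+2R/3}\ge\lambda+\frac1{3(1+R)}.$$

By (9.8) and (9.9), $\hat W(z)\psi_\lambda(\lambda)(\lambda(v)-\lambda)\le F(v)-F(z)$ for all $v$. Now differentiate $Z$, using $\partial_t\lambda(z)\le T_z'/T_{2y}$, (9.3) and (9.4). By $(*)$, the terms containing $q$ have nonpositive sum. Since $|\psi(1-\psi)-F(1-F)|\le Z$, we are left with
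$$Z'\le|\Gamma|\zeta'Z+CR\,\frac{T_{2y}'+\mathcal E}M+\frac{C\mathcal E}{Mb}.$$
By Lemma 9.2, the last two terms integrate to $o_*(1)$ over $[s_1,s_2]$. Also $\int|\Gamma|\,d\zeta\le3\log L+1$. Gronwall's lemma gives $Z=o_*(1)$. Thus, for all $z$,
$$1-F(z)\le\frac1{R\lambda(z)}+o_*(1).$$

At a time in $(s_*,s_2]$, let $z$ be the largest integer with $\lambda(z)\ge1/L$. It lies in $[2y,5y/2]$ by Lemma 9.4. The last display and Lemma 9.5 give $\mathbb P(S\le z+d)\le CL^{-2}$. On the complementary event, (9.7) gives $\hat W(S)\le CL^{-2}$. ∎

### 9.5 Completing the proof

Consider a time in $[s_1,s_2]$ at which $\pi>L^{-7/4}$. By Lemma 9.6, it lies in $[s_1,s_*]$. By Lemma 9.5, the event $\{F(S')\le\sqrt\pi/6\}$ has probability at least $\sqrt\pi/7$. On this event, Lemmas 9.4 and 9.5 give
$$\hat W(S')\le(\sqrt\pi/2+C\eta)^2\le\pi/2.$$
Since $S$ is independent of $S'$ and $\mathbb E\hat W(S)=\pi$, it follows that $V\ge\pi^{3/2}/14$. Hence $\pi\le14L^{7/8}V$.

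Splitting the times according to whether $\pi>L^{-7/4}$, we obtain
$$\int_{s_1}^{s_2}\pi\,d\zeta\le L^{-7/4}\big(\zeta(s_2)-\zeta(s_1)\big)+14L^{7/8}\int_{s_1}^{s_*}V\,d\zeta\le CL^{3/4}+CL^{7/8}\log L .$$
This is $o(L)$, which contradicts (9.6). So $h>2L$, and $\ell_j\le j^{-2}$. This completes the proofs of Propositions 7.4 and 4.1. ∎

## 10 Proof of Theorem 2.1

By Theorem 2.2, the system (2.2) has a solution. Propositions 4.1 and 4.2 show that it is unique. Theorem 2.2 then gives part (i) and the continuity of $\rho$.

Put $t_c=t_b$. By Section 5, $t_c\in(0,1]$, and the susceptibility is finite before $t_c$ and diverges there. Thus $\rho=0$ on $[0,t_c)$, and by continuity also at $t_c$.

Fix $\gamma>0$. By Proposition 4.1, there is a sequence $x\to\infty$ along which $T=T_x(t_c)$ satisfies $(\log x)^\gamma T\to\infty$. Put $s=2x^{-1}T^{-2r}$. Then $s\to0$ and $\log(1/s)\sim\log x$. Lemma 5.1 gives $\rho(t_c+s)\ge T/2$, which proves (iii). Since $\rho$ is nondecreasing, it is positive on $(t_c,\infty)$, and (ii) follows. ∎

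## References

[1] D. Achlioptas, R. M. D'Souza and J. Spencer. Explosive percolation in random networks. *Science* 323 (2009), 1453–1455.

[2] S. Bhamidi, A. Budhiraja and X. Wang. Bohman–Frieze processes at criticality and emergence of the giant component. arXiv preprint (2011).

[3] S. Bhamidi, A. Budhiraja and X. Wang. The augmented multiplicative coalescent, bounded size rules and critical dynamics of random graphs. *Probab. Theory Related Fields* 160 (2014).

[4] T. Bohman and A. Frieze. Avoiding a giant component. *Random Structures Algorithms* 19 (2001).

[5] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes. Explosive percolation transition is actually continuous. *Phys. Rev. Lett.* 105 (2010). arXiv:1009.2534.

[6] M. Deaconu, N. Fournier and E. Tanré. A pure jump Markov process associated with Smoluchowski's coagulation equation. *Ann. Probab.* 30 (2002).

[7] R. M. D'Souza and M. Mitzenmacher. Local cluster aggregation models of explosive percolation. *Phys. Rev. Lett.* 104 (2010). arXiv:1001.5030.

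[8] N. Fournier and Ph. Laurençot. Marcus–Lushnikov processes, Smoluchowski's and Flory's models. *Stochastic Process. Appl.* 119 (2009). arXiv:0706.2057.

[9] E. J. Friedman and A. S. Landsberg. Construction and analysis of random networks with explosive percolation. *Phys. Rev. Lett.* 103 (2009). arXiv:0910.3979.

[10] R. Normand and L. Zambotti. Uniqueness of post-gelation solutions of a class of coagulation equations. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 28 (2011), 189–215.

[11] J. R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. *Ann. Appl. Probab.* 9 (1999), 78–109.

[12] V. V. Petrov. *Sums of Independent Random Variables.* Springer (1975), Chapter III. The inequality is due to Kolmogorov and Rogozin [18].

[13] O. Riordan and L. Warnke. Achlioptas process phase transitions are continuous. *Ann. Appl. Probab.* 22 (2012), 1450–1464.

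[14] O. Riordan and L. Warnke. Achlioptas processes are not always self-averaging. *Phys. Rev. E* 86 (2012), 011129.

[15] O. Riordan and L. Warnke. The evolution of subcritical Achlioptas processes. *Random Structures Algorithms* 47 (2015). arXiv:1204.5068.

[16] O. Riordan and L. Warnke. Convergence of Achlioptas processes via differential equations with unique solutions. *Combin. Probab. Comput.* 25 (2016). arXiv:1111.6179.

[17] O. Riordan and L. Warnke. The phase transition in bounded-size Achlioptas processes. Preprint (2017), to appear in *Mem. Amer. Math. Soc.*

[18] B. A. Rogozin. An estimate for concentration functions. *Theory Probab. Appl.* 6 (1961).

[19] J. Spencer and N. Wormald. Birth control for giants. *Combinatorica* 27 (2007).
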